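\documentclass[prapplied,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\begin{document}

\title{Optical Spin Simulators: How to Lower the Energy at Exactly Homogeneous Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optical network represents a spin graph faithfully only while its amplitudes are equal. Existing schemes achieve this approximately, or only at rest or at intervals, or by giving up the force that lowers the spin energy. Here, we show that two saturable amplifiers per edge remove this trade-off, without feedback. The amplitudes stay exactly equal, while the phases follow the exact gradient descent of an arbitrary XY graph. Above a finite gain, set by the couplings of a single site, we prove that every stable state is homogeneous and that almost every initial condition converges to one. The scheme extends to Ising and vector spins. With frequency noise, it samples the XY Boltzmann distribution exactly and can be annealed to the ground state.
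\end{abstract}

\maketitle

\section{Introduction}

\subsection{Optical spin simulators}

Many optimisation tasks that strain digital computers can be written as a search for the ground state of a spin graph \cite{Lucas}. This has motivated machines whose own dynamics carries out the search \cite{Mohseni}, built for instance from lasers \cite{Nixon}, parametric oscillators \cite{Marandi} or polariton condensates \cite{Berloff}. Each of the $N$ spins $s_n=e^{i\theta_n}$ is stored in the phase of a mode $\psi_n=\sqrt{I_n}\,s_n$, and the target is
\begin{equation}\label{eq:H}
H=-\sum_{\langle nm\rangle}J_{nm}\cos(\theta_n-\theta_m),
\end{equation}
with real symmetric weights $J_{nm}$. The phases are free for XY spins, and are restricted to $0$ and $\pi$ for Ising spins.

\subsection{The problem: Homogeneity or descent}

The usual simulator couples the modes linearly,
\begin{equation}\label{eq:linear}
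\dot\psi_n=g_n\psi_n+\sum_mJ_{nm}\psi_m ,
\end{equation}
where $g_n$ is the saturated net gain. Besides rotating $\psi_n$, this coupling amplifies it, at a rate that depends on the spin configuration. The intensities become unequal, and the network minimises a different function from \eqref{eq:H} \cite{Cummins}. Four kinds of remedy have been proposed.

The first is a stiffer on-site nonlinearity \cite{Bohm}. For Ising spins, a large enough gain gives the global minimum the correct signs \cite{Liu}. For XY spins, Yu \emph{et al.} recently obtained large improvements from high-order nonlinear loss, but a spurious four-spin interaction remains at any nonzero compressibility \cite{Yu}. The second is to regulate every site, through feedback \cite{Kalinin,Leleu} or a layer of `equalizer' oscillators \cite{Strinati}. This makes the amplitudes equal once a fixed point is reached. The third is to restore equal amplitudes periodically with pump pulses \cite{Dini}.

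The fourth, due to Verstraelen, Deuar, Matuszewski and Liew \cite{VDML}, is our starting point. They join each pair of spins through two connecting cavities, whose contributions interfere so that every spin configuration is a stationary state of homogeneous amplitude. The price is that the dynamics no longer prefers any configuration. Each pulse draws one uniformly at random, and a feedback stage retains the best. An Ising ground state that is unique up to reversal thus takes $2^{N-1}$ pulses on average.

There is a simple obstruction behind this. Suppose that a solution of \eqref{eq:linear} has all $I_n=1$ during some interval. Then $\dot I_n=0$ requires
\begin{equation}\label{eq:nogo}
g_n=-\lambda_n,\qquad \lambda_n:=\sum_mJ_{nm}\cos(\theta_n-\theta_m),
\end{equation}
and hence $H=\frac12\sum_ng_n$. Let the gains depend in any way on the intensities, and on control variables that are at rest when the intensities are on target. The $g_n$ are then constant, and so is $H$. Such a machine cannot lower the spin energy while holding its amplitudes at a common fixed value. Can another kind of coupling do both?

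\subsection{This work}

We show that it can, by moving gain saturation from the sites to the edges as well. The resulting network is exactly homogeneous, like that of Ref.~\cite{VDML}, and also exerts the exact force of $H$, at finite nonlinearity and with pumps that are known beforehand. All results are analytical.

Two earlier ideas are related. The loss function of our network turns out to be a smooth exact penalty function, of the type introduced in numerical optimisation by Fletcher \cite{Fletcher}. For orthogonality constraints, Xiao and Liu showed that such a function has no spurious second-order stationary points if the penalty is large enough, within a bounded region or for globally Lipschitz objectives \cite{Xiao}. What we add is its realisation by local gain saturation, and guarantees on the whole phase space with a threshold that involves only one site at a time. On the physical side, nonlinear dissipation that locks phases while conserving particle number was proposed by Diehl \emph{et al.} to prepare atomic condensates \cite{Diehl}.

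Section \ref{sec:scheme} presents the scheme and its properties, and Sec.~\ref{sec:solve} applies it to optimisation. Section \ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{A scheme that descends at homogeneous amplitude}\label{sec:scheme}

We measure intensities in units of their target value, and start with two `spin' modes and a weight $J$ of sign $\sigma$. Two `connecting' elements sample the superpositions
\begin{equation}\label{eq:chi}
\chi^\pm_{12}=\psi_1+\sigma e^{\pm i\pi/4}\psi_2 .
\end{equation}
Each is an amplifier with net gain $w(4-|\chi|^2)$, where $w=|J|/(2\sqrt2)$. It is therefore just saturated when two unit fields interfere constructively. The amplified field returns to each mode with the conjugate of its coefficient in \eqref{eq:chi}. Mode 2 sees the same arrangement as mode 1, because $\sigma e^{\mp i\pi/4}\chi^\pm_{12}=\chi^\mp_{21}$.

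The mechanism is as follows. For unit amplitudes, an element sees $|\chi|^2=2+2\cos\varphi$, where $\varphi$ is the relative phase of its two inputs. It delivers a power proportional to $|\chi|^2(4-|\chi|^2)=4\sin^2\varphi$. The two values of $\varphi$ differ by $\pi/2$, so the total power does not depend on the spins. The torques, however, do not cancel.

To make this precise, write $\delta_n=I_n-1$ and $\psi_1^*\psi_2=C+iS$. Then
\begin{align*}
|\chi^\pm_{12}|^2&=I_1+I_2+\sqrt2\,\sigma(C\mp S),\\
\chi^+_{12}+\chi^-_{12}&=2\psi_1+\sqrt2\,\sigma\psi_2,\\
\chi^+_{12}-\chi^-_{12}&=i\sqrt2\,\sigma\psi_2 .
\end{align*}
Using $(C-iS)\psi_2=I_2\psi_1$, we obtain the identity
\begin{multline}\label{eq:identity}
w\sum_\pm\left(4-|\chi_{12}^\pm|^2\right)\chi_{12}^\pm
=\frac{|J|}{\sqrt2}\,(1-\delta_1-2\delta_2)\psi_1\\
+J\left[\left(1-\frac{\delta_1+\delta_2}{2}\right)\psi_2-C\psi_1\right].
\end{multline}
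At $\delta_1=\delta_2=0$, the first term is a constant gain. The second is $J$ times the component of $\psi_2$ perpendicular to $\psi_1$. This is a pure torque, of the form postulated in Kuramoto models on a sphere \cite{Lohe}.

The connecting elements are taken to respond instantaneously, as is usual for on-site saturation. Appendix \ref{ap:cavities} shows how to build them from cavities with Hermitian hopping and local gain and loss. The phases $\pm\pi/4$ need a synthetic flux, as available in ring resonators \cite{Hafezi}. A version with real couplings follows in Sec.~\ref{sec:vector}.

\subsection{XY graphs}\label{sec:XY}

With such a pair on every edge of a graph, the Ginzburg--Landau equations read
\begin{multline}\label{eq:model}
\dot\psi_n=\left(\frac{P_n-\gamma}{2}-\Gamma|\psi_n|^2\right)\psi_n\\
+\sum_{m,\pm}\frac{|J_{nm}|}{2\sqrt2}\left(4-|\chi^\pm_{nm}|^2\right)\chi^\pm_{nm},
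\end{multline}
with linear loss $\gamma$ and on-site saturation $\Gamma$. We choose the pumps
\begin{equation}\label{eq:pump}
P_n=\gamma+2\Gamma-\sqrt2\sum_m|J_{nm}| ,
\end{equation}
which need no knowledge of the solution. By \eqref{eq:identity},
\begin{multline}\label{eq:general}
\dot\psi_n=-\Big[\Gamma\delta_n+\sum_m|J_{nm}|(A\delta_n+B\delta_m)\Big]\psi_n\\
+\sum_mJ_{nm}\left[\left(1-\frac{\delta_n+\delta_m}{2}\right)\psi_m-C_{nm}\psi_n\right],
\end{multline}
where $C_{nm}=\mathrm{Re}\,\psi_n^*\psi_m$ and $(A,B)=(1/\sqrt2,\sqrt2)$. This is the gradient flow $\dot\psi_n=-2\,\partial V/\partial\psi_n^*$ of
\begin{multline}\label{eq:V}
V=\frac\Gamma4\sum_n\delta_n^2-\sum_{\langle nm\rangle}J_{nm}C_{nm}\left(1-\frac{\delta_n+\delta_m}{2}\right)\\
+\sum_{\langle nm\rangle}\frac{|J_{nm}|}{4}\left[A(\delta_n^2+\delta_m^2)+2B\delta_n\delta_m\right].
\end{multline}
The intensities obey
\begin{multline}\label{eq:intensity}
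\dot\delta_n=-2\Gamma I_n\delta_n-\sum_m\big[J_{nm}C_{nm}(3\delta_n+\delta_m)\\
+2|J_{nm}|I_n(A\delta_n+B\delta_m)\big].
\end{multline}
Every term contains a factor $\delta$, so the spin configuration cannot create heterogeneity.

We now state the main result. A stationary state is called \emph{stable} if its Hessian has no negative eigenvalue, so that marginal cases are included. Assume that
\begin{equation}\label{eq:threshold}
\Gamma>6\Delta,\qquad\Delta:=\max_n\sum_m|J_{nm}| .
\end{equation}
Then the following hold for every graph and all real weights.

\emph{(i) Exact descent.} A state with all $I_n=1$ keeps this property at all times, and its phases obey
\begin{equation}\label{eq:descent}
\dot\theta_n=-\partial H/\partial\theta_n .
\end{equation}

\emph{(ii) Heterogeneity decays.} Let $\mu=\max_n|\delta_n|$ and $\kappa=(\Gamma-6\Delta)/2$. If $\mu(0)\le3/4$, then
\begin{equation}\label{eq:decay}
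\mu(t)\le\mu(0)\,e^{-\kappa t},
\end{equation}
whatever the phases do in the meantime.

\emph{(iii) Heterogeneity never lowers the energy.} For all fields,
\begin{equation}\label{eq:sandwich}
c_-\sum_n\delta_n^2\le V(\psi)-H(\theta)\le c_+\sum_n\delta_n^2,
\end{equation}
with $c_-=\Gamma/4-1.2\Delta>0$ and $c_+=\Gamma/4+1.6\Delta$. The local minima of $V$ are exactly the local minima of $H$ at unit amplitude, with the same energies. In particular, the ground states coincide.

\emph{(iv) Global convergence.} Every trajectory converges to a stationary state. Except for a set of initial fields of measure zero, the limit has all $I_n=1$ and is a stable configuration of $H$. This covers condensation from weak random initial fields.

Property (i) follows directly from \eqref{eq:intensity} and \eqref{eq:general}. The others are proven in Appendix \ref{ap:proof}. The size $N$ enters neither the threshold nor the rate $\kappa$.

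Equation \eqref{eq:intensity} is unaffected by on-site frequency shifts of any kind. Homogeneity and property (ii) therefore survive detunings, frequency noise and an on-site Kerr interaction of arbitrary strength. A uniform Kerr coefficient only adds a common rotation to \eqref{eq:descent}. Other imperfections have a proportionate effect. If they add at most $\epsilon<\kappa/4$ to each $|\dot\psi_n|$, the right-hand side of \eqref{eq:decay} increases by at most $3\epsilon/\kappa$.

There is little freedom in the design. Appendix \ref{ap:unique} shows that the phase-dependent part of \eqref{eq:V} is the only pairwise, phase-invariant potential of at most fourth order that gives (i), and that one saturable element per edge is not enough. It also gives a three-spin graph whose ground state is missed by \eqref{eq:linear} for \emph{every} common saturation law, however stiff.

\subsection{Ising graphs}\label{sec:Ising}

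Ising spins need no new component. We use Villain's observation that a frustrated plaquette of XY spins has two ground states, of opposite chirality \cite{Villain}. Introduce a reference beam fixed at $\psi_0=i$, and two `extra' spins $n'$ and $n''$ for each site $n$, with
\begin{equation}\label{eq:gadget}
J_{nn'}=J_{nn''}=J_{0n'}=-J_{0n''}=K .
\end{equation}
Properties (i)--(iv) and their proofs still apply, with $\delta_0=0$ and with site $0$ left out of the maximum in \eqref{eq:threshold}.

Write $s_n=x_ne^{i\phi_n}$, with $x_n=\pm1$ and $|\phi_n|\le\pi/2$. When the extra spins align with their local fields, their energy is
\begin{equation}\label{eq:pin}
-K\left(|s_n+i|+|s_n-i|\right)=-2\sqrt2K\cos(\phi_n/2),
\end{equation}
which pins $s_n$ to the real axis. Let $\Delta_0$ be the value of $\Delta$ for the original graph, and take $K=4\Delta_0$, so that $\Delta=9\Delta_0$. Appendix \ref{ap:Ising} shows that every stable state then has $\psi_n=x_n$ exactly. A binary configuration with aligned extra spins has
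\begin{equation}
V=E(x)-2\sqrt2KN,\quad E(x):=-\sum_{\langle nm\rangle}J_{nm}x_nx_m .
\end{equation}
Since global minima are stable, the ground states of the network are precisely those of the Ising graph.

\subsection{Real couplings and vector spins}\label{sec:vector}

The flux can be traded for a cross-saturation. Use a single channel $\chi_{nm}=\psi_n+\sigma_{nm}\psi_m$ per edge, with linear gain. Add a two-photon loss, such as sum-frequency generation, that removes one photon from $\chi_{nm}$ together with one from either spin mode. The edge potential $\frac14|J_{nm}|(I_n+I_m-4)|\chi_{nm}|^2$ contributes
\begin{equation}
\frac{|J_{nm}|}{2}\left[(4-I_n-I_m)\chi_{nm}-|\chi_{nm}|^2\psi_n\right]
\end{equation}
to $\dot\psi_n$. With the uniform pump $P_n=\gamma+2\Gamma$, expanding this expression gives \eqref{eq:general} with $(A,B)=(1,1)$.

Only scalar products enter this expansion. It therefore also holds when $\psi_n$ is a vector with $D\ge2$ real components, for example $D/2$ modes that saturate jointly. Then $C_{nm}=\psi_n\cdot\psi_m$ and $H=-\sum_{\langle nm\rangle}J_{nm}s_n\cdot s_m$, and \eqref{eq:descent} becomes gradient descent on a product of spheres. Appendix \ref{ap:proof} covers this case too. Thus the `hyperspins' of Ref.~\cite{Strinati} can be kept equal throughout the descent, without equalizers.

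\section{Solving spin models}\label{sec:solve}

\subsection{Reading out the spin energy}

As in Ref.~\cite{VDML}, the light in the connecting elements reveals the energy. At unit amplitude, \eqref{eq:chi} gives
\begin{equation}
\sum_{\langle nm\rangle,\pm}|J_{nm}||\chi^\pm_{nm}|^2=4\sum_{\langle nm\rangle}|J_{nm}|-2\sqrt2\,H .
\end{equation}
This holds during the descent as well. The signal serves only as a monitor and is not fed back.

\subsection{What a single pulse achieves}

Because the mapping is exact, statements about ideal spin dynamics become statements about the optical network. We give three. The first is derived in Appendix \ref{ap:pulse}, and the other two combine (iv) with known results on spin landscapes.

\paragraph{Gain over random sampling.} Start at unit amplitude with uniformly random phases, which random frequency kicks can prepare. Let $\mathcal S$ be a set of configurations on which the average of $H$ is at most $-hN\|J\|/2$. Here $0<h<1$, and $\|J\|$ is the spectral norm. After a time $t=\mathrm{artanh}(h)/(2\|J\|)$,
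\begin{equation}\label{eq:boost}
\mathrm{Prob}_t(\mathcal S)\ge(1-h^2)^{-N/4}\,\mathrm{Prob}_0(\mathcal S).
\end{equation}
The last factor is the success probability of one pulse in Ref.~\cite{VDML}.

For an Ising problem with ground-state energy $E_0$, we may omit the extra spins and read out the signs of $\mathrm{Re}\,\psi_n$. Let $\mathcal S$ be the set on which these signs form an exact ground state. Since $|\cos\theta|$ averages to $2/\pi$, the average of $H$ on $\mathcal S$ is $4E_0/\pi^2$. The success probability is thus multiplied by at least
\begin{equation}
\exp\left(\frac{16E_0^2}{\pi^4N\|J\|^2}\right).
\end{equation}
For the random $\pm1$ graphs with 50\% connectivity used in Ref.~\cite{VDML}, $|E_0|$ is of order $N^{3/2}$ and $\|J\|$ of order $N^{1/2}$. The gain is then exponential in $N$, although with a small exponent.

\paragraph{Exact solution in one pulse.} For an Ising configuration $x$, let $L=\mathrm{diag}\big(x_n(Jx)_n\big)-J$, with eigenvalues $l_1\le\dots\le l_N$. Rakoto Endor and Waldspurger proved the following \cite{REW}: if $L$ is positive semidefinite, $l_2>0$ and $l_N/l_2<D$, then every stable configuration of $D$-component spins has $s_n\cdot s_m=x_nx_m$. In this case $\pm x$ are the only Ising ground states. By (iv), one pulse converges to this solution with probability one, whereas random sampling needs $2^{N-1}$ pulses on average.

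This includes strongly frustrated graphs. Take $J_{nm}=x_nx_m$ on the complete graph, and reverse each sign independently with any fixed probability below $1/2$. The condition holds for $D=2$ with probability tending to one as $N\to\infty$ \cite{REW}.

\paragraph{A worst-case guarantee.} For Max-Cut, where all $J_{nm}\le0$, use the network of Sec.~\ref{sec:vector}. Read out the signs of the final spins along a common random direction. For every graph and almost every initial field, the expected cut is at least
\begin{equation}\label{eq:GW}
0.878\,\frac{D-2}{D-1}
\end{equation}
times the optimum. This follows from (iv) and the arguments of Refs.~\cite{Mei,GW}, recalled in Appendix \ref{ap:pulse}.

The last two statements concern the state to which a long pulse converges. We do not bound its duration.

\subsection{Converging to the ground state}

On a general graph, descent can end in a local minimum. To escape from it, we let the cavity frequencies fluctuate. This adds $i\sqrt{2T}\,\xi_n(t)\psi_n$ to \eqref{eq:model}, with independent unit white noises $\xi_n$ in the Stratonovich sense. Equation \eqref{eq:intensity} is unchanged, so a homogeneous state remains homogeneous in every realisation of the noise, and
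\begin{equation}\label{eq:Langevin}
\dot\theta_n=-\partial H/\partial\theta_n+\sqrt{2T}\,\xi_n .
\end{equation}
The Fokker--Planck current $-\rho\nabla H-T\nabla\rho$ vanishes for $\rho\propto e^{-H/T}$, and a nondegenerate diffusion on a torus converges to its unique stationary distribution. The network thus samples the XY Boltzmann distribution exactly, at every temperature.

The annealing theorem of Holley, Kusuoka and Stroock now applies \cite{HKS}. For Langevin dynamics in a smooth potential on a compact connected manifold, cooled as $T\simeq c/\ln t$ with $c$ sufficiently large, the potential converges in probability to its global minimum. Hence the network approaches the true ground state of every XY graph. With \eqref{eq:gadget}, it returns an exact ground state of every Ising graph with probability tending to one. This may take exponentially long, as expected for NP-hard problems.

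Additive noise does perturb the amplitudes, but it selects the same ground states. With equal white noise on all quadratures, the stationary distribution is proportional to $e^{-V/T}$. Integrating out the intensities leaves a phase distribution $q(\theta)e^{-H/T}$. Since $\sqrt c\int_{-1}^\infty e^{-c\delta^2/T}d\delta$ increases with $c$, Eq.~\eqref{eq:sandwich} gives
\begin{equation}
\max q/\min q\le(c_+/c_-)^{N/2}.
\end{equation}
This bound is independent of $T$, so the distribution concentrates on the minima of $H$ as $T\to0$.

\section{Conclusions}\label{sec:concl}

A linearly coupled simulator whose gain responds only to the intensities must disturb its amplitudes in order to lower the spin energy. We have shown that saturable gain on the edges removes this restriction. Above the finite threshold \eqref{eq:threshold}, the network has the same minima as the spin model, the same descent and, with frequency noise, the same thermal distribution. It retains the exact homogeneity of Ref.~\cite{VDML}, replaces random sampling by a directed search, admits arbitrary weights and needs no feedback stage.

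These results hold within a mean-field model with instantaneous saturation. A slow response or a refractive nonlinearity in the connecting elements is an imperfection, in the sense of Sec.~\ref{sec:XY}. We have not simulated a specific device, and we claim no speed-up over the best digital algorithms.

\appendix

\section{Role of $\Gamma$ and proof of (ii)--(iv)}\label{ap:proof}

We treat $\psi_n$ as a real vector with $D\ge2$ components, and allow both $(A,B)=(1/\sqrt2,\sqrt2)$ and $(1,1)$.

\paragraph{Decay of heterogeneity.} Let $0<\mu\le3/4$. All intensities then lie in $[1/4,7/4]$, so that $|C_{nm}|\le\sqrt7\,I_n$. At a site with $|\delta_n|=\mu$, Eq.~\eqref{eq:intensity} gives
\begin{align}
\frac{d|\delta_n|}{dt}&\le-\mu I_n\left\{2\Gamma-\left[4\sqrt7+2(B-A)\right]\Delta\right\}\nonumber\\
&\le-\kappa\mu ,\label{eq:contract}
\end{align}
where we used $4\sqrt7+\sqrt2<12$ and $I_n\ge1/4$. The right derivative of $\mu$ is the largest of these derivatives. Hence the region $\mu\le3/4$ is invariant and \eqref{eq:decay} follows. A perturbation of size $\epsilon$ adds at most $2\sqrt{I_n}\,\epsilon<3\epsilon$ to \eqref{eq:contract}. The region stays invariant for $\epsilon<\kappa/4$, and $\mu(t)\le\mu(0)e^{-\kappa t}+3\epsilon/\kappa$.

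\paragraph{Energy bounds.} For an edge, put $R=\sqrt{I_nI_m}$ and $\bar I=(I_n+I_m)/2$, so that $0\le R\le\bar I$. The second term of \eqref{eq:V} contributes $J_{nm}(s_n\cdot s_m)F$ to $V-H$, where
\begin{equation}
F=1-R(2-\bar I)\ge(1-R)^2\ge0 .
\end{equation}
At an empty site, $s_n$ may be chosen arbitrarily. Furthermore,
\begin{equation}
\delta_n^2+\delta_m^2-F=(2\bar I-1)^2+R(2-\bar I)-2R^2 .
\end{equation}
This is concave in $R$. It equals $(2\bar I-1)^2$ at $R=0$ and $(\bar I-1)^2$ at $R=\bar I$, so it is nonnegative in between. Thus $0\le F\le\delta_n^2+\delta_m^2$. The square bracket in \eqref{eq:V} lies between $A-B$ and $A+B$ times $\delta_n^2+\delta_m^2$. Summing over edges, with $(B-A)/4<0.2$ and $(A+B)/4<0.6$, proves \eqref{eq:sandwich}.

\paragraph{Stable states are homogeneous.} Consider a stationary state, and let $\eta=\max_n\delta_n$. If $\eta>0$, then $|C_{nm}|\le I_n$ at the brightest site. Dividing \eqref{eq:intensity} by $I_n$ there gives
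\begin{equation}
2\Gamma\eta\le\sum_m|J_{nm}|\left[|3\eta+\delta_m|-2(A\eta+B\delta_m)\right].
\end{equation}
Since $2B>1$, the bracket decreases with $\delta_m$. Its value at $\delta_m=-1$ is at most $(3-2A)\eta+1+2B\le2\eta+4$. Therefore $\eta\le2\Delta/(\Gamma-\Delta)<2/5$, and every stationary state has all $I_n<7/5$.

Next, suppose that some site has $I_n\le1/4$. Displace $\psi_n$ by $y\,e$, where $e$ is a unit vector perpendicular to $\psi_n$. This increases $\delta_n$ by $y^2$ and $C_{nm}$ by $y\,e\cdot\psi_m$. At $y=0$,
\begin{align}
\frac{d^2V}{dy^2}&=\Gamma\delta_n+\sum_m\left[J_{nm}C_{nm}+|J_{nm}|(A\delta_n+B\delta_m)\right]\nonumber\\
&\le-\frac34\Gamma+\left(\sqrt{\frac7{20}}+\frac{2\sqrt2}{5}\right)\Delta<0,
\end{align}
so the state is unstable. A stable state thus has $\mu<3/4$, and \eqref{eq:decay} then forces $\mu=0$.

At unit amplitude $V=H$, so a stable state of $V$ is a stable configuration of $H$, and a local minimum of $V$ is a local minimum of $H$. Conversely, by \eqref{eq:sandwich}, a local minimum of $H$ at unit amplitude is a local minimum of $V$. This completes (iii).

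\paragraph{Convergence.} By \eqref{eq:sandwich}, $V$ grows without bound at large fields, so all trajectories are bounded. A bounded trajectory of an analytic gradient flow converges to a single stationary point, by \L{}ojasiewicz's theorem \cite{Absil}.

Unstable limits are excluded by a standard argument \cite{Lee}. By the centre-stable manifold theorem, each unstable stationary point has a neighbourhood in which the points that never leave it lie on a manifold of positive codimension. Countably many such neighbourhoods cover all unstable stationary points. A trajectory with an unstable limit must lie on one of these manifolds at some integer time. The flow over a fixed time is a diffeomorphism onto its image, so the corresponding initial fields form a countable union of sets of measure zero. This proves (iv).

\section{Stable states in the Ising case}\label{ap:Ising}

By Appendix \ref{ap:proof}, it suffices to consider stable configurations of the extended XY graph. The extra spins feel the local fields $K(s_n\pm i)$, and stability aligns each with its field whenever that field is nonzero.

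Suppose that $s_n=\pm i$. One extra spin is then parallel to $s_n$ and exerts no torque on it. The other has zero field, so its diagonal entry in the Hessian vanishes. In a positive semidefinite matrix its whole row must then vanish, which makes it perpendicular to $s_n$. It therefore exerts a torque of magnitude $K$ on $s_n$. The original graph supplies at most $\Delta_0<K$, so the state is not stationary.

Hence all $|\phi_n|<\pi/2$, and by \eqref{eq:pin} the torque balance reads
\begin{equation}
\sqrt2K\sin\frac{\phi_n}{2}=-\sum_mJ_{nm}x_nx_m\sin(\phi_n-\phi_m),
\end{equation}
with the sum over the original graph. Take the site with the largest $|\phi_n|$. The left-hand side has magnitude at least $2K|\phi_n|/\pi$, and the right-hand side at most $2\Delta_0|\phi_n|$. Since $K>\pi\Delta_0$, all $\phi_n$ vanish.

\section{Why this coupling is needed}\label{ap:unique}

\paragraph{Uniqueness.} Consider a gradient flow whose potential is a sum of on-site functions of $I_n$ and of edge terms. Let each edge term be a real polynomial of degree at most four, invariant under a common phase rotation. With $z=\psi_n^*\psi_m$, its general form is
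\begin{equation}
U_0(I_n,I_m)+\mathrm{Re}\left[(p_0+p_1I_n+p_2I_m)z+p_3z^2\right].
\end{equation}
Unit amplitudes are preserved only if $\partial V/\partial I_n=0$ there, for all phases. The first and second harmonics of the different phase differences are linearly independent. Their coefficients must therefore vanish separately, which gives
\begin{equation}
p_3=0,\qquad p_1=p_2=-\tfrac12(p_0+p_1+p_2).
\end{equation}
Thus $p_0=-4p_1$, and the phase-dependent part is $(I_n+I_m-4)\,\mathrm{Re}(p_1z)$. Matching \eqref{eq:H} fixes $p_1=J_{nm}/2$, as in \eqref{eq:V}. A single saturable element, with quartic term $|u\psi_n+v\psi_m|^4$, has $p_3\propto(u^*v)^2$. This is nonzero if the element touches both modes, so at least two such elements are needed.

\paragraph{Linear coupling is biased at any stiffness.} Take a triangle with $J_{nm}=-\ell_n\ell_m$ and $\ell=(3,4,5)$. Then $H=\frac12|\sum_n\ell_ns_n|^2+\text{const}$. In the ground state, the vectors $\ell_ns_n$ close into a right triangle, and $\lambda_n=\ell_n^2$.

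Suppose that \eqref{eq:linear}, with $g_n=g(I_n)$ for some real function $g$, has a stationary state with these phases and nonzero amplitudes. The torque balance on site 1 is
\begin{equation}
\sum_{m=2,3}J_{1m}\sqrt{I_m}\,\sin(\theta_m-\theta_1)=0 .
\end{equation}
The ground state also satisfies this with $I_m=1$, and neither term vanishes, so $I_2=I_3$. Likewise $I_1=I_2$. The radial balance then requires $g(I_1)=-\ell_n^2$ for all three $n$, which is impossible.

\section{Connecting elements made of cavities}\label{ap:cavities}

We split the coupling in \eqref{eq:identity} as
\begin{multline}\label{eq:split}
-w\sum_\pm f(\chi_{12}^\pm)-5\sqrt2\,w(\psi_1-\sigma\psi_2)\\
+5(2+\sqrt2)w\,\psi_1,
\end{multline}
where $f(\chi)=(1+|\chi|^2)\chi$. The last term is an additional on-site pump. The second is produced by a linear connecting cavity as in Ref.~\cite{VDML}, with amplitude decay rate $\Omega$, coupled to $\psi_1-\sigma\psi_2$ with hopping $(5\sqrt2\,w\Omega)^{1/2}$.

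Each term $-wf(\chi)$ is produced by two cavities in series. The first, $a$, is linear and pumped to transparency. The second, $b$, has linear and two-photon loss:
\begin{align}
i\dot a&=-\sqrt{w\Omega}\,\chi+\Omega b,\nonumber\\
i\dot b&=\Omega a-i\left(\Omega+\frac{\Omega^2}{w}|b|^2\right)b .
\end{align}
Hermiticity of the hopping adds $-\sqrt{w\Omega}\,a$ to $i\dot\psi_1$, and the same term times $\sigma e^{\mp i\pi/4}$ to $i\dot\psi_2$. With $a=i\sqrt{w/\Omega}\,\alpha$ and $b=\sqrt{w/\Omega}\,\beta$, the contribution to $\dot\psi_1$ is $-w\alpha$, and
\begin{equation}
\dot\alpha=\Omega(\chi-\beta),\qquad\dot\beta=\Omega\left[\alpha-f(\beta)\right].
\end{equation}
At rest, $\beta=\chi$ and $\alpha=f(\chi)$. The stationary states of the cavity network are therefore exactly those of \eqref{eq:model}, for every $\Omega>0$.

At fixed $\chi$, the function $|\alpha-f(\chi)|^2+|\beta-\chi|^2$ has time derivative
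\begin{equation}
-2\Omega\,\mathrm{Re}\left\{(\beta-\chi)^*[f(\beta)-f(\chi)]\right\}\le-2\Omega|\beta-\chi|^2 .
\end{equation}
By LaSalle's principle, the rest point attracts all initial values. Its linearisation is an oscillator with positive damping, so it is exponentially stable. By Tikhonov's theorem \cite{Khalil}, the motion of the spin modes converges to \eqref{eq:model} on finite time intervals as $\Omega\to\infty$. We make no claim about transients or stability when these cavities are slow.

\section{Bounds for a single pulse}\label{ap:pulse}

\paragraph{Proof of \eqref{eq:boost}.} Each term of \eqref{eq:H} is a first harmonic in two phases, so $\nabla^2H=-2H$. The flow \eqref{eq:descent} thus has divergence $2H$. By Liouville's formula, the density relative to the uniform one is
\begin{equation}\label{eq:Liouville}
\rho_t(\theta)=\exp\left[-2\int_0^tH\big(\theta(-t')\big)\,dt'\right],
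\end{equation}
where $\theta(-t')$ is the backward trajectory from $\theta$.

The number $s_n^*(Js)_n$ has real part $\lambda_n$ and imaginary part $-\partial H/\partial\theta_n$. Since $\sum_n\lambda_n=-2H$,
\begin{equation}
|\nabla H|^2=|Js|^2-\sum_n\lambda_n^2\le N\|J\|^2-\frac{4H^2}{N}.
\end{equation}
Put $y=2H/(N\|J\|)\in[-1,1]$ and $\tau=2\|J\|t'$. Along the backward trajectory, $dy/d\tau\le1-y^2$. Comparison with the solution of the corresponding equality gives
\begin{equation}
y(\tau)\le\frac{d}{d\tau}\ln\left[\cosh\tau+y(0)\sinh\tau\right].
\end{equation}
Inserting this in \eqref{eq:Liouville} yields, with $\tau=2\|J\|t$,
\begin{equation}
\rho_t(\theta)\ge\left[\cosh\tau+\frac{2H(\theta)}{N\|J\|}\sinh\tau\right]^{-N/2}.
\end{equation}
The right-hand side is convex and decreasing in $H$. By Jensen's inequality, its average over $\mathcal S$ is at least $(\cosh\tau-h\sinh\tau)^{-N/2}$. At $\tanh\tau=h$, this equals $(1-h^2)^{-N/4}$.

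\paragraph{Proof of \eqref{eq:GW}.} We follow Ref.~\cite{Mei}. A stable configuration satisfies
\begin{equation}
\sum_n\lambda_n|u_n|^2\ge\sum_{n,m}J_{nm}\,u_n\cdot u_m
\end{equation}
for all $u_n\perp s_n$, where $\lambda_n=\sum_mJ_{nm}s_n\cdot s_m$. Let $x$ be an Ising ground state and $W=\sum_{\langle nm\rangle}|J_{nm}|$. Choose $u_n=x_n[e-(e\cdot s_n)s_n]$, and sum over $e$ in an orthonormal basis. The sum of $u_n\cdot u_m$ is $x_nx_m[D-2+(s_n\cdot s_m)^2]$. Hence $-(D-1)H\ge-(D-2)E_0-W$, or
\begin{equation}
\frac{W-H}{2}\ge\frac{D-2}{D-1}\,\frac{W-E_0}{2}.
\end{equation}
For $J_{nm}\le0$, the maximum cut is $(W-E_0)/2$. A random hyperplane separates $s_n$ and $s_m$ with probability at least $0.878\,(1-s_n\cdot s_m)/2$ \cite{GW}. The expected cut is therefore at least $0.878\,(W-H)/2$, which gives \eqref{eq:GW}.

\end{document}
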